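\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\cU{{\mathcal U}}
\newcommand\cM{{\mathcal M}}
\newcommand\cE{{\mathcal E}}
\newcommand\be{{\bf e}}
\newcommand\eps{{\varepsilon}}
\newcommand\spec{{\rm spec}\,}
\newcommand\clos{{\rm clos}}
\newcommand\dist{{\rm dist}}
\newcommand\tr{{\rm tr}\,}
\newcommand\re{{\rm Re}\,}
\newcommand\ri{{\rm i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}
 {\par\medskip\noindent\refstepcounter{theorem}{\bf Remark \thetheorem\ }}{\par\medskip}
\newenvironment{proof}
 {\par\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{proofof}[1]
 {\par\medskip\noindent{\bf Proof of #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}

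\begin{document}
\title{\bf Periodic spectra beyond the line:\\ the spectrum of a
non-self-adjoint random operator in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\sc Abstract.} We prove that the almost sure spectrum of the
Hatano--Nelson operator on $\Z^d$ is the closure of the spectra of its periodic
realisations. This holds in every dimension, for every bounded real single-site
distribution and, in each direction of the field, for all but countably many
field strengths. For finite-range operators with independent complex entries we
prove, with no exceptional parameters, that periodic spectra accumulate at every
point of the outer boundary of the spectrum. For the Feinberg--Zee and complex
Anderson models on $\Z^d$ they accumulate on the whole boundary. The main tool
is an inequality that joins two Green's function entries into a third, and so
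closes a slowly decaying Green's function into a loop around a torus.
Independence is essential: with short-range dependence on $\Z^2$, the spectrum
can contain the unit disk although every periodic realisation is nilpotent.
\end{quote}

\section{Introduction and Notations}

The operators considered here act on $\ell^2(\Z^d)$, $d\ge1$, by
\begin{equation}\label{eq:A}
(A^bu)(x)\ =\ \sum_{e\in E} b_{x,e}\,u(x+e),\qquad x\in\Z^d .
\end{equation}
The set $E\subset\Z^d$ is finite and contains $0$, and each $b_{x,e}$ lies in a
given non-empty compact set $M_e\subset\C$. We assume that $M_e\neq\{0\}$ for
$e\ne0$, and that every vector in $\Z^d$ is a sum of elements of $E$, so that
hopping can proceed in all directions. Such a family $b$ is a
{\sl configuration}. It is {\sl periodic} if it is invariant under $n\Z^d$ for
some $n\in\N$. Put
\[
\Sigma\ :=\ \bigcup_{b}\spec A^b,\qquad
\Pi\ :=\ \clos\Big(\bigcup_{b\ {\rm periodic}}\spec A^b\Big).
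\]
By Floquet--Bloch theory, $\Pi$ is also the closure of the set of eigenvalues of
the finite matrices \eqref{eq:A} on the tori $\Z^d/n\Z^d$, $n\in\N$.

Suppose that the $b_{x,e}$ are independent, with laws that depend only on $e$
and have supports $M_e$. Then $b$ is almost surely {\sl pseudo-ergodic} in the
sense of Davies \cite{Da}: every configuration is a pointwise limit of
translates of $b$. Lower bounds for $A^b-\lambda$ and its adjoint pass to these
limits. Hence
\begin{equation}\label{eq:pe}
\spec A^b=\Sigma\ \mbox{ almost surely},\qquad
\sup_c\|(A^c-\lambda)^{-1}\|<\infty\ \mbox{ for }\lambda\notin\Sigma .
\end{equation}
In particular $\Sigma$ is compact and $\Pi\subset\Sigma$.

The standard examples have $E=\{0,\pm\be_1,\dots,\pm\be_d\}$, where the $\be_j$
are the unit vectors. The hopping sign model of Feinberg and Zee \cite{FZ} has
$M_0=\{0\}$ and $M_{\pm\be_j}=\{-1,1\}$. The model of Hatano and Nelson
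\cite{HN}, introduced to describe flux lines in a superconductor, is
\begin{equation}\label{eq:HN}
(H^b_gu)(x)\ =\ \sum_{j=1}^d\big(e^{g_j}u(x+\be_j)+e^{-g_j}u(x-\be_j)\big)
+b_x\,u(x),
\end{equation}
with a field $g\in\R^d$ and a potential $b_x\in M$. We write $\Sigma_g$ and
$\Pi_g$ for its two spectral sets. Taking $g=0$ and $M\not\subset\R$ gives the
complex Anderson model.

Our starting point is the paper \cite{CCL} of Chandler-Wilde, Chonchaiya and
Lindner. They showed that, for the hopping sign model on the line, $\Sigma$
contains the unit disk, and they conjectured that $\Sigma=\Pi$. The following
results, all for $d=1$, are the closest to that question.
\begin{itemize}
\item[\bf a)] For the hopping sign model, $\Pi$ contains the unit disk
\cite{CWD}, is the closure of the eigenvalues of all finite tridiagonal sign
matrices \cite{Ha}, and is the closure of its interior \cite{CWH}. The last of
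these papers records $\Sigma=\Pi$ as an open problem.
\item[\bf b)] For the Hatano--Nelson and complex Anderson models, inner and
outer bounds on $\Sigma$ are given in \cite{Da,Mar}.
\item[\bf c)] Pseudospectra of finite matrices give outer approximations that
converge to $\Sigma$ \cite{CCL2,CCL3}. The equality $\Sigma=\Pi$ is what is
needed for periodic spectra to give convergent inner approximations.
\end{itemize}

On the line one can work with transfer matrices of a fixed size. There are then
general theorems that pass from periodic products to arbitrary ones, notably
those of Berger and Wang \cite{BW} and of Kassel and Potrie \cite{KP}. For
$d\ge2$ there is no such reduction. Pseudospectra are still determined by finite
patches \cite{HMT}, but this gives no inner bound on the spectrum, because the
periodic resolvents may be enormous far from any eigenvalue.

The aim of this paper is to treat the question in all dimensions. The first
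result concerns the model \eqref{eq:HN}.

\begin{theorem}\label{thm:HN}
Let $d\ge1$, let $M\subset\R$ be compact and non-empty, and let
$g\in\R^d\setminus\{0\}$. Then
\[
\Sigma_{sg}\ =\ \Pi_{sg}\qquad\mbox{for all but countably many } s>0 .
\]
More generally, for compact $M\subset\C$, one has
$\Sigma_{sg}\setminus\Pi_{sg}\subset\Sigma_0\setminus\Pi_0$ for all but
countably many $s>0$.
\end{theorem}

The second has no exceptional parameters and applies to all the operators
\eqref{eq:A}. No regularity of the laws is needed; each $M_e$ may consist of one
or two points.

\begin{theorem}\label{thm:bd}
Let $d\ge1$.
\begin{itemize}
\item[\bf a)] The unbounded components of $\C\setminus\Sigma$ and
$\C\setminus\Pi$ coincide. In particular $\Sigma$ and $\Pi$ have the same outer
boundary, convex hull and spectral radius.
\item[\bf b)] If $M_{-e}=M_e$ for all $e$, as in the hopping sign and complex
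Anderson models, then $\partial\Sigma\subset\Pi$.
\end{itemize}
\end{theorem}

Part a) contains a Berger--Wang formula for $\Z^d$. The classical formula holds
for any bounded set of matrices, but in the plane independence of the entries
cannot be dropped.

\begin{theorem}\label{thm:tiles}
There is a random nearest-neighbour matrix on $\Z^2$, whose entries lie in
$\{0,1\}$ and are given by a local, translation-invariant rule from i.i.d.\
variables with finitely many values, with the following property. Every periodic
realisation is nilpotent, while the almost sure spectrum contains the closed
unit disk. The same is true in the presence of any field $g\in\R^2$.
\end{theorem}

Several ideas are borrowed. That absence of zeros forces a determinant to depend
only locally on its entries (Lemma \ref{lem:ratio}) adapts a principle from
statistical mechanics \cite{DS,Re}, in the form used by Gamarnik \cite{Ga}. The
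convex function in the proof of Theorem \ref{thm:HN} is the Ronkin function of
amoeba theory \cite{FPT}, which is applied to non-Hermitian lattices in
\cite{WSW}. Theorem \ref{thm:tiles} is a short application of Kari's
plane-filling tiles \cite{Ka}. To our knowledge, the joining inequality of Lemma
\ref{lem:join} and its use for spectra are new.

We do not prove that the exceptional set in Theorem \ref{thm:HN} is empty, and
Theorem \ref{thm:bd} leaves open whether a hole of $\Pi$ can belong to $\Sigma$.
The paper ends with a conjecture on these points.

\section{Density of periodic spectra for the Hatano--Nelson model}
\label{sec:HN}

As a parameter approaches a value at which invertibility is lost, one expects
the decay rate of the Green's function to tend to zero. Our main estimate says
that this cannot happen while the periodic operators remain invertible. The
parameter will be the field in this section and $\lambda$ in Section
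\ref{sec:bd}, so we state the estimate for a holomorphic family.

Let $W\subset\C$ be open and connected, and let $S\subset\Z^d$ be finite with
$0\in S$. For $v\in S$ let $\cM_v\subset\C$ be non-empty and compact, and let
$c_v$ be holomorphic on $W$. For a configuration $b_{x,v}\in\cM_v$ and
$\tau\in W$, let $B^b(\tau)$ be the matrix whose only non-zero entries are among
\[
B^b(x,x+v;\tau)\ =\ b_{x,v}+c_v(\tau),\qquad x\in\Z^d,\ v\in S .
\]
A {\sl lattice} is a subgroup $L\subset\Z^d$ of finite index. If $b$ is
$L$-periodic, $B^b_L(\tau)$ is the finite matrix by which $B^b(\tau)$ acts on
$L$-periodic functions. Let $\cU$ be the open set of those $\tau\in W$ for which
all $B^b(\tau)$ are invertible, with inverses bounded uniformly in $b$. We
assume:
\begin{itemize}
\item[(H1)] $\cM_0$ has at least two points;
\item[(H2)] $B^b_L(\tau)$ is invertible for all $L$, all $L$-periodic $b$ and
all $\tau\in W$;
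\item[(H3)] $\cU\neq\emptyset$.
\end{itemize}
Every lattice contains some $n\Z^d$, so it suffices to check (H2) for these. For
$\tau\in\cU$ put $K^b:=(B^b(\tau))^{-1}$ and
\[
\Phi(u;\tau):=\sup_b|K^b(0,u;\tau)|,\qquad
\kappa(\tau):=\liminf_{|u|\to\infty}\frac{-\log\Phi(u;\tau)}{|u|}.
\]
The Combes--Thomas estimate gives $\kappa(\tau)>0$, but with a bound that
degenerates at the boundary of $\cU$.

\begin{proposition}\label{prop:gap}
Assume {\rm(H1)--(H3)}. For every compact $X\subset W$ there is $\kappa_0>0$
such that $\kappa(\tau)\ge\kappa_0$ for all $\tau\in X\cap\cU$.
\end{proposition}

We also need a statement about winding numbers. Allow complex fields $k\in\C^d$
in \eqref{eq:HN}. For $n\Z^d$-periodic $b$, let $D_b(k,\lambda)$ be the
determinant of $H^b_k-\lambda$ on $n\Z^d$-periodic functions. If $O$ is an open
disk disjoint from $\Pi_g$, then $D_b(g+\ri\theta,\lambda)\ne0$ for
$\theta\in\R^d$ and $\lambda\in O$. Let $\omega_j(b)$ be the winding number of
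this function about $0$ as $\theta_j$ increases by $2\pi$. It is independent of
$\lambda\in O$ and of the other components of $\theta$.

\begin{proposition}\label{prop:wind}
If $g_j\neq0$, then $\omega_j(b)$ is the same for all $n\Z^d$-periodic $b$.
\end{proposition}

We first deduce the theorem from these two propositions.

\begin{proofof}{Theorem \ref{thm:HN}}
We may assume that $M$ has at least two points. Let $s_0>0$, let $O$ be an open
disk disjoint from $\Pi_{s_0g}$, and fix $\lambda\in O$. For $n\Z^d$-periodic
$b$ put
\[
N(s)\ :=\ \frac1{(2\pi n)^d}\int_{[0,2\pi]^d}
\log|D_b(sg+\ri\theta,\lambda)|\,d\theta,\qquad s\in\R .
\]
Then $N(\re\tau)$ is an average of the subharmonic functions
$\tau\mapsto n^{-d}\log|D_b(\tau g+\ri\theta,\lambda)|$, so $N$ is convex. It is
even, because $H^b_{-k}$ is the transpose of $H^b_k$. Its slopes are at most
$|g|_\infty:=\max_j|g_j|$, because $N(s)\le|g|_\infty|s|+C$.

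If $N$ is affine on an open interval $I$, then
\begin{equation}\label{eq:nozero}
D_b(\tau g+\ri\theta,\lambda)\neq0\qquad(\re\tau\in I,\ \theta\in\R^d).
\end{equation}
Indeed, the averaged Riesz measure vanishes on this strip, which gives
\eqref{eq:nozero} for almost every $\theta$. None of these functions of $\tau$
vanishes at $s_0$, so Hurwitz's theorem gives \eqref{eq:nozero} for every
$\theta$.

Near $s_0$ the slope of $N$ is $n^{-d}\sum_jg_j\omega_j(b)$, with winding
numbers taken at the field $s_0g$. By Proposition \ref{prop:wind} we may compute
it for a constant potential $b$. Then $n^{-d}\omega_j$ is the winding number of
$\sum_i2\cosh(s_0g_i+\ri\theta_i)+b-\lambda$ in $\theta_j$. Each summand traces
an ellipse, possibly degenerate. If the $j$th winding number is non-zero, it
equals the sign of $g_j$, and a translate of each of the other ellipses lies
strictly inside the $j$th, so that $|g_i|<|g_j|$ for $i\ne j$. Thus only two
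cases occur, and the case depends on $(O,s_0)$ but not on $n$, $b$ or $\lambda$.

{\sl Inner case: the slope is $0$.} Then $N$ is constant on $(-s_0,s_0)$. Put
$W=\{|\re\tau|<s_0\}$. By \eqref{eq:nozero}, $O\cap\Pi_0=\emptyset$.

{\sl Outer case: the slope is $|g|_\infty$}, and this maximum is attained by a
single index. Then $N$ is affine on $(s_0,\infty)$. Put $W=\{\re\tau>s_0\}$.

In either case $B^b(\tau):=H^b_{\tau g}-\lambda$ satisfies (H1) and (H2) on $W$.
In the outer case (H3) holds, since for large real $\tau$ one shift in
\eqref{eq:HN} dominates all the other terms. In the inner case (H3) holds, with
$0\in\cU$, provided that $O\cap\Sigma_0=\emptyset$.

Assume (H3). We claim that $\cU$ is closed in $W$. Let $\tau\in W$ be a limit of
points $\tau'\in\cU$. By Proposition \ref{prop:gap}, we can choose $\tau'$ with
$|\tau-\tau'|\,|g|<\kappa(\tau')$. The matrix
$e^{(\tau-\tau')g\cdot(y-x)}K^b(x,y;\tau')$ then decays exponentially, uniformly
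in $b$, and is the inverse of $B^b(\tau)$. This proves the claim, and so
$\cU=W$. We have shown that
\begin{equation}\label{eq:mono}
O\cap\Sigma_{sg}=\emptyset\quad
\left\{\begin{array}{ll}
\mbox{for }0\le s<s_0,&\mbox{in the inner case, if }O\cap\Sigma_0=\emptyset,\\
\mbox{for }s>s_0,&\mbox{in the outer case.}
\end{array}\right.
\end{equation}

Call $s_0$ exceptional if some $\lambda\in\Sigma_{s_0g}\setminus\Pi_{s_0g}$ lies
outside $\Sigma_0\setminus\Pi_0$. Choose a disk $O\ni\lambda$, with rational
centre and radius, disjoint from $\Pi_{s_0g}$. In the inner case
$\lambda\notin\Pi_0$, hence $\lambda\notin\Sigma_0$, and we shrink $O$ so that
it misses $\Sigma_0$. By \eqref{eq:mono}, two different exceptional values
cannot have the same disk and the same case. So there are only countably many.

Finally, let $M\subset\R$ and $\lambda\notin\Pi_0$. By self-adjointness,
$H^b_0-\lambda$ and its adjoint are bounded below by $\dist(\lambda,\Pi_0)$ for
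periodic $b$. The same follows for all $b$ by taking strong limits. Hence
$\Sigma_0=\Pi_0$.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:wind}}
Fix $k_i=g_i$ for $i\ne j$ and put $m=n^{d-1}$. Consider functions that are
$n$-periodic in the coordinates other than $x_j$. After multiplication of $u$ by
$e^{k_jx_j}$, the equation $H^b_ku=\lambda u$ becomes
$\phi_{l+1}+\phi_{l-1}+h_l\phi_l=\lambda\phi_l$, with $\phi_l\in\C^m$. Let
\[
T_b(\lambda):=\begin{pmatrix}\lambda-h_n&-I\\ I&0\end{pmatrix}\cdots
\begin{pmatrix}\lambda-h_1&-I\\ I&0\end{pmatrix}.
\]
The determinant formula for periodic block Jacobi matrices \cite{Mo} reads
$D_b=\pm z^{-m}\det(T_b-z)$, where $z=e^{nk_j}$. So, given $b$ and $b'$, we must
show that the invertible matrices
\[
P:=e^{-ng_j}T_b,\qquad Q:=e^{-ng_j}T_{b'}
\]
have equally many eigenvalues outside the unit circle.

Stacking slabs of $b$ and $b'$ gives further periodic potentials. Hence $P^pQ^q$
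has no eigenvalue of modulus $1$ when $\lambda\in O$. Summing over its
eigenvalues $z_i$, the functions
\[
h_{p,q}(\lambda):=\frac1{p+q}\sum_i\log^+|z_i|
=\frac1{p+q}\Big(\log\max_{0\le r\le2m}\big|\tr\Lambda^r(P^pQ^q)\big|+O(1)\Big)
\]
are therefore harmonic and uniformly bounded on $O$. Here $\Lambda^r$ denotes
the exterior power. Shrink $O$ so that the distinct eigenvalues $\alpha$ of
$\Lambda^rP$ and $\beta$ of $\Lambda^rQ$, with their spectral projections, are
holomorphic on $O$. Since $P$ and $Q$ are invertible, for all $p,q\ge0$,
\begin{equation}\label{eq:exp}
\tr\Lambda^r(P^pQ^q)=\sum_{\alpha,\beta}c_{r,\alpha,\beta}(p,q;\lambda)\,
\alpha^p\beta^q ,
\end{equation}
where the coefficients are polynomial in $(p,q)$ and holomorphic in $\lambda$.
For each triple with $c_{r,\alpha,\beta}\not\equiv0$ and each $t\in[0,1]$,
consider the harmonic function
$f^t_{r,\alpha,\beta}:=t\log|\alpha|+(1-t)\log|\beta|$. Let $f^t$ be the maximum
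of these functions.

As $\lambda\to\infty$, the matrices $\lambda^{-n}T_b$ and $\lambda^{-n}T_b^{-1}$
tend to projections of rank $m$. So every eigenvalue of $T_b$ is
$\lambda^{\pm n}(1+o(1))$. Continued along a fixed path to infinity, each
$\alpha$ and $\beta$ thus has the form $e^{-rng_j}\lambda^{a}(1+o(1))$ with
$a\in\Z$. This has two consequences.
\begin{itemize}
\item[(i)] As $g_j\ne0$, functions $f^t_{r,\alpha,\beta}$ with different $r$ are
never identical.
\item[(ii)] For fixed $r$, a quotient $\alpha/\alpha'$ or $\beta/\beta'$ of
constant modulus equals $1$. Hence, for all but finitely many $t$, different
triples give different functions.
\end{itemize}
Exclude also the finitely many $t$ for which the leading homogeneous part of
some $c_{r,\alpha,\beta}$ vanishes at $(t,1-t)$ identically in $\lambda$. For
any remaining $t\in(0,1)$ and a dense set of $\lambda\in O$, a single term
dominates each non-zero sum \eqref{eq:exp} as $p+q\to\infty$ with
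$p/(p+q)\to t$. Thus $h_{p,q}\to f^t$ on a dense set, and so $f^t$ is harmonic.
By continuity in $t$, it is harmonic for every $t\in[0,1]$.

By the maximum principle, each $f^t_{r,\alpha,\beta}$ is either identical to
$f^t$ or everywhere smaller. By (i), at a fixed $\lambda$ the maximum is
attained for only one value $r(t)$ of $r$. This value is locally constant in
$t$, so $r(0)=r(1)$.

The product of the eigenvalues of $P$ outside the unit circle is strictly larger
in modulus than every other eigenvalue of any $\Lambda^rP$. It occurs in one of
our triples, as one sees by putting $q=0$ in \eqref{eq:exp}. So $r(1)$ is the
number of eigenvalues of $P$ outside the unit circle. In the same way $r(0)$ is
that number for $Q$.
\end{proofof}

\section{Closing a Green's function into a loop}\label{sec:loop}

In this section we prove Proposition \ref{prop:gap}, assuming (H1)--(H3)
throughout. We show that loops on a torus have exponentially small weight, and
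that slow decay of $K^b$ would produce a loop of larger weight.

Let $\ell(L)$ be the length of the shortest non-zero vector of $L$. Call $L$
{\sl admissible} if its index is at most $\ell(L)^{d+1}$ and $\ell(L)\ge\ell_0$,
where $\ell_0$ is a large constant. Put $K^b_L:=(B^b_L)^{-1}$, and let $\dist$
denote the distance on $\Z^d/L$. Unless we say otherwise, positive constants
$C,c,\gamma$ depend only on the family and on a compact set of parameters.

On compact subsets of $\cU$ the Combes--Thomas estimate gives
\begin{equation}\label{eq:CT}
|K^b(x,y)|\le Ce^{-c|x-y|},\qquad K^b_L(x,y)=\sum_{l\in L}K^b(x,y+l).
\end{equation}
By the resolvent identity, if $b$ and $b'$ agree within distance $R$ of $x$,
then
\begin{equation}\label{eq:loc}
|K^b(x,y)-K^{b'}(x,y)|\le Ce^{-cR}.
\end{equation}
We also use the two-constants theorem in the following form. For a closed disk
$\Delta\subset W$ and a compact $X\subset W$, there are a compact $X'\subset W$
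and $\sigma\in(0,1)$ such that every holomorphic $f$ on $W$ satisfies
\begin{equation}\label{eq:two}
\max_X|f|\ \le\ \big(\max_\Delta|f|\big)^\sigma\big(\max_{X'}|f|\big)^{1-\sigma}.
\end{equation}
Fix a closed disk $\Delta\subset\cU$, with centre $\mu$.

\begin{lemma}\label{lem:ratio}
Let $X\subset W$ be compact and $L$ admissible. If $b$ and $b'$ differ at only
one site of $\Z^d/L$, then $C^{-1}\le|\det B^{b'}_L/\det B^b_L|\le C$ on $X$.
Moreover $|K^b_L(x,x)|\le C$ on $X$, for all $b$ and $x$.
\end{lemma}

\begin{proof}
Let $D$ be the determinant on any torus, with $\nu$ sites. Then $\log|D|$ is
harmonic by (H2). It is at most $C\nu$ on compact subsets of $W$, and at least
$-C\nu$ at $\mu$ by \eqref{eq:CT}. Harnack's inequality and the gradient
estimate give
\begin{equation}\label{eq:crude}
|\partial_\tau D/D|\le C\nu\quad\mbox{on compact subsets of }W .
\end{equation}

Let the site be $0$, and let $\rho$ be the ratio in question. Only one row
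changes, so
\begin{equation}\label{eq:rho}
\rho\ =\ 1+\sum_{v\in S}(b'_{0,v}-b_{0,v})\,K^b_L(v,0).
\end{equation}
For $1\le n\le n_1:=\lfloor\ell(L)/\sqrt d\rfloor$, restrict $b$ and $b'$ to the
cube $(-n/2,n/2]^d$ and extend them periodically. The results differ at one site
of $\Z^d/n\Z^d$. Let $\rho_n$ be the corresponding ratio, and put
$\rho_{n_1+1}:=\rho$.

By \eqref{eq:CT}, \eqref{eq:loc} and \eqref{eq:rho}, on $\Delta$ the $\rho_n$
are bounded and $|\rho_{n+1}-\rho_n|\le Ce^{-cn}$. Their reciprocals are bounded
too, by exchanging $b$ and $b'$. So the logarithmic derivatives
$\varphi_n:=\partial_\tau\rho_n/\rho_n$ satisfy
$|\varphi_{n+1}-\varphi_n|\le Ce^{-cn}$ on a smaller disk. On compact subsets of
$W$ the same differences are at most $Cn^{d+1}$, by \eqref{eq:crude}. By
\eqref{eq:two} they are at most $Cn^{d+1}e^{-c'n}$ on compact subsets of $W$.
Summing over $n$ bounds $\partial_\tau\rho/\rho$, and integrating from $\mu$
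bounds $\log|\rho|$.

For the last claim, use (H1) to change only the entry $b_{x,0}$, by an amount
$t$ with $|t|\ge\frac12{\rm diam}\,\cM_0$. Then $\rho=1+tK^b_L(x,x)$.
\end{proof}

For a configuration $b$ on an admissible torus and a non-empty set $F$ of its
sites, put
\[
\langle x,y\rangle_F\ :=\ \max\big\{|K^{b'}_L(x,y)|\,:\,b'=b\mbox{ outside }F\big\}.
\]
The next lemma is where the freedom to choose each entry separately is used.

\begin{lemma}\label{lem:join}
Let $X\subset W$ be compact. There are $C,\gamma>0$ such that, on $X$,
\begin{align}
\langle x,z\rangle_F\,\langle z,y\rangle_F&\ \le\ C^{|F|}\langle x,y\rangle_F
&&(z\in F),\label{eq:join}\\
\langle x,y\rangle_F\,\langle y,z\rangle_F\,\langle z,x\rangle_F
&\ \le\ C^{|F|}e^{-\gamma\,\dist(x,y)}&&(x,y,z\in F).\label{eq:loop}
\end{align}
\end{lemma}

\begin{proof}
Replace each $b_{x,v}$, for which $x\in F$ and $\cM_v$ is not a single point, by
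a complex variable $\zeta_{x,v}$. There are $m\le|S||F|$ variables. Call the
resulting matrix $B^\zeta$, and define polynomials in $\zeta$ by
\begin{equation}\label{eq:poly}
\delta:=\frac{\det B^\zeta}{\det B^b_L},\qquad
p_{xy}:=\delta\cdot(B^\zeta)^{-1}(x,y).
\end{equation}
They are multiples of minors of $B^\zeta$, so they are {\sl multi-affine}, that
is, of degree at most one in each variable.

Let $\|\cdot\|$ be the maximum modulus on the closed unit polydisk. For a
multi-affine polynomial, interpolation at two points of each $\cM_v$ shows that
this norm and the maximum modulus over $\zeta_{x,v}\in\cM_v$ agree up to a
factor $C^{|F|}$. So Lemma \ref{lem:ratio} gives
\begin{equation}\label{eq:norms}
\|\delta\|\le C^{|F|},\qquad
C^{-|F|}\langle x,y\rangle_F\le\|p_{xy}\|\le C^{|F|}\langle x,y\rangle_F .
\end{equation}
The Mahler measure ${\rm M}(p)$, the geometric mean of $|p|$ over
$|\zeta_{x,v}|=1$, is multiplicative and at most $\|p\|$. It bounds every
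coefficient of a multi-affine $p$ \cite{Mah}, so $\|p\|\le2^m{\rm M}(p)$. Hence,
for multi-affine polynomials,
\begin{equation}\label{eq:mahler}
\|p_1\|\cdots\|p_k\|\ \le\ 2^{km}\,\|p_1\cdots p_k\| .
\end{equation}
Let $\partial$ denote differentiation with respect to $\zeta_{z,0}$.
Differentiating $(B^\zeta)^{-1}$ gives the identity
\[
p_{xz}\,p_{zy}\ =\ p_{xy}\,\partial\delta-\delta\,\partial p_{xy}.
\]
Since $\|\partial p\|\le\|p\|$, we get
$\|p_{xz}\|\|p_{zy}\|\le2\cdot4^m\|\delta\|\|p_{xy}\|$. With \eqref{eq:norms}
this proves \eqref{eq:join}.

Now use \eqref{eq:join} twice, together with the bound
$\langle x,x\rangle_F\le C$ from Lemma \ref{lem:ratio}. For each $\zeta$ in the
unit polydisk, the holomorphic function $\tau\mapsto p_{xy}p_{yz}p_{zx}$ is then
bounded by $C^{|F|}$ on compact subsets of $W$. On $\Delta$ it is bounded by
$C^{|F|}e^{-c\,\dist(x,y)}$, by \eqref{eq:CT} and \eqref{eq:norms}. So
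\eqref{eq:loop} follows from \eqref{eq:two}, \eqref{eq:mahler} and
\eqref{eq:norms}.
\end{proof}

Call $v\in\Z^d$ a {\sl step} at $\tau$ if there are $R,c>0$ with the following
property: $\langle y,y+v\rangle_F\ge c$, where $F$ is the ball of radius $R$
about $y$, for all $y$, all $b$ and all admissible $L$ with $\ell(L)$ large
enough. If $\tau\in\cU$ and $\Phi(v;\tau)>0$, then $v$ is a step at $\tau$.
Indeed, by \eqref{eq:CT} and \eqref{eq:loc} it suffices to copy into a large
ball a configuration with $K^b(0,v)\neq0$.

Let $v$ be a step. By \eqref{eq:join}, for any $x$, $y$ and $b$ there is $b'$,
differing from $b$ only within distance $R$ of $y$, such that
\begin{equation}\label{eq:push}
|K^{b'}_L(x,y+v)|\ \ge\ c'\,|K^b_L(x,y)| .
\end{equation}
The constant $c'>0$ does not depend on $x$, $y$, $b$ or $L$.

\begin{proofof}{Proposition \ref{prop:gap}}
Let $\gamma$ be the constant in \eqref{eq:loop}. Fix $\tau\in X\cap\cU$ with
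$\kappa:=\kappa(\tau)<\infty$. We show that $\kappa\ge\gamma/3$. In this proof
all constants other than $\gamma$ may depend on $\tau$.

Choose a sequence of vectors $u\to\infty$ whose directions converge and along
which $\Phi(u)=e^{-(\kappa+o(1))|u|}$. Fix a term $v$ of this sequence, with
$\Phi(v)>0$, that makes an angle at most $\pi/3$ with all later terms. Then $v$
is a step. For each later term $u$ choose $b$ with $|K^b(0,u)|\ge\Phi(u)/2$.

{\sl Only a thin region matters.} Fix $\eps\in(0,1)$ and put
\[
\cE:=\{z\in\Z^d:\ |z|+|z-u|\le(1+\eps)|u|\}.
\]
Choose $\eta>0$ with $(1+\eps)(\kappa-\eta)>\kappa$. By the definition of
$\kappa$, we have $\Phi(z)\le C_\eta e^{-(\kappa-\eta)|z|}$ for all $z$. If
$b'=b$ on $\cE$, the resolvent identity therefore gives
\begin{equation}\label{eq:thin}
|K^{b'}(0,u)-K^b(0,u)|\ \le\ C_\eta\sum_{z\notin\cE}
e^{-(\kappa-\eta)(|z|+|z-u|)}\ =\ o(\Phi(u)).
\end{equation}

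{\sl Three copies on a torus.} Put $m:=\lceil4\eps|u|\rceil$ and $w:=u+mv$. The
component of $w$ in the direction of $u$ exceeds $(1+\eps)|u|$, so the
translates of $\cE$ by multiples of $w$ are disjoint. Choose $i_0$ with
$|w_{i_0}|\ge|w|/\sqrt d$, put $n:=\lceil(3\sqrt d+3)|w|\rceil$, and define
\[
L':=\Z w+\sum_{i\ne i_0}n\Z\be_i,\qquad L:=3\Z w+\sum_{i\ne i_0}n\Z\be_i .
\]
Every vector of $L'$ outside $\Z w$ has length at least $3|w|$. To see this,
look at the $i_0$th coordinate if the coefficient of $w$ has modulus at least
$3\sqrt d$, and use the triangle inequality otherwise. Hence the translates of
$\cE$ by $L'$ are disjoint, $\ell(L)=3|w|$, and $\dist(0,w)=|w|$ on $\Z^d/L$.
The lattice $L$ is admissible for large $u$.

Let $b'$ be $L'$-periodic and equal to $b$ on $\cE$. In the sum \eqref{eq:CT}
for $K^{b'}_L(0,u)$, the terms with $l\ne0$ have $|u+l|\ge2|u|$, and they
contribute $o(\Phi(u))$. By \eqref{eq:thin} and periodicity, for large $u$,
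\[
|K^{b'}_L(jw,jw+u)|\ \ge\ \Phi(u)/4,\qquad j=0,1,2 .
\]

{\sl Closing the gaps.} Let $F$ be the union of the balls of radius $R$ about
the points $jw+u+iv$, for $j=0,1,2$ and $0\le i\le m$. Then $|F|\le Cm$, and $F$
contains $0$, $w$ and $2w$. Starting from $b'$ for each $j$, apply
\eqref{eq:push} $m$ times. This gives
\[
\langle jw,(j+1)w\rangle_F\ \ge\ (c')^m\,\Phi(u)/4,\qquad j=0,1,2 .
\]
Since $3w\in L$, \eqref{eq:loop} yields $\Phi(u)^3\le C^me^{-\gamma|u|}$, with
$C$ independent of $\eps$ and $u$. Letting $u\to\infty$ we obtain
$3\kappa\ge\gamma-4\eps\log C$. Now let $\eps\to0$.
\end{proofof}

\section{The boundary of the spectrum}\label{sec:bd}

We turn to Theorem \ref{thm:bd}. If every $M_e$ is a single point there is
nothing to prove, so fix $e_*\in E$ such that $M_{e_*}$ has at least two points.
We move these entries to the diagonal by setting
\[
B^b(x,y;\lambda):=(A^b-\lambda)(x,y+e_*),\qquad S:=E-e_* .
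\]
Then $K^b(x,y)=(A^b-\lambda)^{-1}(x+e_*,y)$, and $S$ generates $\Z^d$ as a
group.

Let $W$ be a component of $\C\setminus\Pi$ that is not contained in $\Sigma$.
Then (H1)--(H3) hold, with $\cU=W\setminus\Sigma$ by \eqref{eq:pe}. We must show
that $\cU=W$ if $W$ is unbounded or if $M_{-e}=M_e$ for all $e$. Assume one of
these two conditions for the rest of the section.

Proposition \ref{prop:gap} controls the rate of decay, but not the constant in
front, which might still blow up at a point of $W$. The following bound rules
this out.

\begin{proposition}\label{prop:apriori}
For every closed disk in $W$ there is $C$ such that, for $\lambda$ in that disk
and all large $n$, one has $|K^b_{n\Z^d}(x,y;\lambda)|\le e^{Cn}$ for all
$b,x,y$.
\end{proposition}

The exponent $n$, in place of the $n^d$ that Cramer's rule gives, is what
matters.

\begin{proofof}{Theorem \ref{thm:bd}}
Suppose that $\cU\ne W$. Then $W$ contains a point of $\partial\Sigma$. Taking
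$\lambda_1\in\cU$ close to that point, we find $\lambda_0\in\Sigma$ with
$r:=|\lambda_0-\lambda_1|=\dist(\lambda_1,\Sigma)$ and
$X:=\{|\lambda-\lambda_1|\le2r\}\subset W$. Let $\kappa_0$ be given by
Proposition \ref{prop:gap}.

On $|\lambda-\lambda_1|<r$ the functions $|u|^{-1}\log\Phi(u;\lambda)$ are
subharmonic (or identically $-\infty$) and locally uniformly bounded above.
Their upper limit as $u\to\infty$ is at most $-\kappa_0$. Fix $s<1$. By Hartogs'
lemma, $\Phi(u;\lambda)\le e^{-\kappa_0|u|/2}$ on $|\lambda-\lambda_1|\le sr$
for all large $u$. By \eqref{eq:CT}, on that disk and for large $n$,
\[
|K^b_{n\Z^d}(x,y)|\le e^{-\kappa_0n/20}\qquad\mbox{whenever }\dist(x,y)\ge n/5 .
\]
On $X$ the same entries are at most $e^{Cn}$, with $C$ independent of $s$. Take
$s$ close to $1$. Hadamard's three circles theorem then gives $c>0$ such that,
for large $n$ and all $b$,
\begin{equation}\label{eq:far}
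|K^b_{n\Z^d}(x,y;\lambda_0)|\le e^{-cn}\qquad\mbox{whenever }\dist(x,y)\ge n/5 .
\end{equation}

Now let $b$ be any configuration on $\Z^d$. Let $b^x$ be the $n\Z^d$-periodic
configuration that agrees with $b$ on $x+(-n/2,n/2]^d$. Define a bounded
operator $J$ by
\[
J(x,y):=K^{b^x}_{n\Z^d}(x,y;\lambda_0)\ \mbox{ if }|x-y|_\infty\le n/4,\qquad
J(x,y):=0\ \mbox{ otherwise}.
\]
The entries of $JB^b(\lambda_0)-I$ vanish unless $|x-y|_\infty$ is within a
fixed distance of $n/4$. There they are $O(e^{-cn})$, by \eqref{eq:far}. Hence
$\|JB^b(\lambda_0)-I\|\le Cn^de^{-cn}<1$ for large $n$, and $B^b(\lambda_0)$ has
a left inverse. Using $b^y$ in place of $b^x$ gives a right inverse. As $b$ was
arbitrary, $\lambda_0\notin\Sigma$, which is a contradiction.

So $W\cap\Sigma=\emptyset$. For the unbounded component this gives a), since
$\Pi\subset\Sigma$. For b), a point of $\partial\Sigma\setminus\Pi$ would lie in
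a component $W$ that meets both $\Sigma$ and its complement, and we have just
excluded this.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:apriori}}
The plan is to show that the elements of $S$ are steps even at points of
$W\cap\Sigma$, and then to walk from $y$ back to $x$.

{\sl Part 1. There is $\mu\in\cU$, with $M_0\neq\{\mu\}$, such that
$\Phi(v;\mu)>0$ for all $v\in\Z^d$.}

Let $\mu\in\cU$ with $M_0\ne\{\mu\}$, and put $\Gamma:=\{v:\Phi(v;\mu)>0\}$. Its
elements are steps at $\mu$. So \eqref{eq:push} on large tori, with
\eqref{eq:CT}, shows that $\Gamma+\Gamma\subset\Gamma$. For each $v\in S$ some
$b$ has $B^b(0,v;\mu)\ne0$. If $\Gamma$ lies in a subgroup of $\Z^d$, then all
the $K^b$, and hence all the $B^b$, are block diagonal with respect to its
cosets. That subgroup then contains $S$ and is all of $\Z^d$. A subsemigroup of
$\Z^d$ that lies in no closed half-space through $0$ is a group. It therefore
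suffices to exclude $\Gamma\subset\{\psi\ge0\}$ for linear functionals
$\psi\ne0$.

Suppose that $M_{-e}=M_e$ for all $e$. The class of matrices \eqref{eq:A} is
then closed under transposition, so $\Gamma-e_*$ is symmetric about $0$. If
$\psi\ge0$ on $\Gamma$, then $\psi$ is bounded on $\Gamma$. As $\Gamma$ is a
semigroup, it lies in the proper subgroup $\{\psi=0\}$, which is impossible.

Suppose instead that $W$ is unbounded. Take a constant configuration with
$b_{x,e}=b_e\ne0$ for $e\neq0$. The origin is interior to the convex hull of
$E$. For each vertex $e$ of this hull and each $k\in\N$ we have
$(A^b)^k(0,ke)=b_e^k\ne0$. By the Neumann series, $(A^b-\lambda)^{-1}(0,ke)$ is
not identically zero near $\lambda=\infty$. Choose a large $\mu$ that avoids the
zeros of these countably many functions. Then $\Gamma$ contains all the points
$ke+e_*$, and lies in no half-space.

{\sl Part 2. There is a closed discrete set $Z\subset W$ such that every
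$v\in S$ is a step, with uniform constants, on each compact subset of
$W\setminus Z$.}

Fix $v\in S$ and a configuration $b^*$ on $\Z^d$. With $T:=B^\zeta-B^b$, which
has rows only in $F$, the polynomials \eqref{eq:poly} can be written as
\[
\delta=\det\big((I+TK)|_{F\times F}\big),\qquad
p_{xy}=\delta\cdot\big(K-K(I+TK)^{-1}TK\big)(x,y).
\]
They are thus polynomials in $\zeta$ and in finitely many entries of $b$ and of
$K=K^b_L$. For $\lambda\in\cU$ the same formulae define them on $\Z^d$, with
$b=b^*$ and $K=K^{b^*}$. By \eqref{eq:CT} and \eqref{eq:loc}, the torus versions
converge to these, locally uniformly in $\cU$, as $\ell(L)\to\infty$ and
$b\to b^*$ pointwise.

The rows of $K^{b^*}(\mu)$ are linearly independent. So there is
$Y\subset\Z^d$, with $|Y|=|S|$, such that
$\det(K^{b^*}(r,y;\mu))_{r\in S,\,y\in Y}\ne0$. By Part 1 and \eqref{eq:loc}, we
can fix a finite $F\supset S\cup Y$ so large that, on $\Z^d$ and at $\mu$, the
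polynomials $p_{0r}$ $(r\in S)$ and $p_{y0}$ $(y\in Y)$ are all non-zero. Then
\[
q\ :=\ B^\zeta(0,v)\,\det\big(p_{0r}\,p_{ry}\,p_{y0}\big)_{r\in S,\,y\in Y}
\]
is a product of non-zero polynomials. Fix $\zeta^*$ in the unit polydisk at
which it does not vanish.

Form the same expression $q$ on an admissible torus, for any $b$ and
$\lambda\in W$. By \eqref{eq:loop} and \eqref{eq:norms}, each entry of the
determinant is bounded on compact subsets of $W$, uniformly in $L$ and $b$.
Hence so is $q(\zeta^*)$. Next, $\sum_{r\in S}B^\zeta(0,r)\,p_{ry}$ equals
$\delta$ for $y=0$ and vanishes for $y\ne0$. Cramer's rule shows that $0\in Y$,
since $q$ would otherwise vanish identically, and that
\[
q\ =\ \pm\,\delta\,p_{00}\,p_{0v}\,
\det\big(p_{0r}\,p_{ry}\,p_{y0}\big)_{r\ne v,\,y\ne0}.
\]
All the factors other than $p_{0v}$ are bounded, so that
\begin{equation}\label{eq:q}
|q(\zeta^*)|\ \le\ C\,\langle0,v\rangle_F
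\end{equation}
on compact subsets of $W$.

Let $\ell(L)\to\infty$ and $b\to b^*$. By Vitali's theorem, $q(\zeta^*)$
converges locally uniformly on all of $W$, to a holomorphic function that is
non-zero at $\mu$. Put its zeros into $Z$. On a compact subset of
$W\setminus Z$ we then have $|q(\zeta^*)|\ge c$, provided that $\ell(L)$ is
large and $b=b^*$ on a sufficiently large ball containing $F$. Any configuration
can be changed to $b^*$ on that ball. So \eqref{eq:q} and translation invariance
show that $v$ is a step, with uniform constants.

{\sl Part 3.} Enclose the given disk in a slightly larger disk in $W$ whose
boundary circle misses $Z$. Since $S$ generates $\Z^d$ as a group, $x-y$ is
congruent modulo $n\Z^d$ to a sum of at most $|S|n$ elements of $S$. For
$\lambda$ on the circle, repeated use of \eqref{eq:push} gives a configuration
$b'$ with
\[
e^{-Cn}\,|K^b_{n\Z^d}(x,y)|\ \le\ |K^{b'}_{n\Z^d}(x,x)|\ \le\ C,
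\]
the last bound being Lemma \ref{lem:ratio}. The maximum principle carries the
resulting estimate inside the circle.
\end{proofof}

\begin{remark}
If the sets $M_e$ are finite subsets of ${\mathbb Q}+\ri{\mathbb Q}$, the almost
sure spectral radius can be computed to any prescribed accuracy. It is the
infimum of the numbers $\big(\max_b\sum_y|(A^b)^n(0,y)|\big)^{1/n}$. By Theorem
\ref{thm:bd} a), it is also the supremum of the moduli of the eigenvalues on
finite tori. One computes both bounds until they are close enough.
\end{remark}

\section{Dependent entries: a disk that no periodic realisation sees}

We use the following theorem of Kari \cite{Ka}; see also \cite{Ka2}. There are a
finite set of tiles, an arrow $a(t)\in\{\pm\be_1,\pm\be_2\}$ on each tile $t$,
and a rule which decides, from a bounded neighbourhood of $x$, whether an
arrangement $b=(b_x)_{x\in\Z^2}$ of tiles is {\sl valid} at $x$, such that:
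\begin{itemize}
\item[(i)] some arrangement is valid at every site;
\item[(ii)] in any arrangement, an infinite path $x_{k+1}=x_k+a(b_{x_k})$ that
passes only through valid sites covers arbitrarily large squares.
\end{itemize}
Kari used these tiles to build a cellular automaton that adds bits along the
arrows. The operator below is the analogous construction over $\C$.

\begin{proofof}{Theorem \ref{thm:tiles}}
Let the tiles $b_x$ be independent and uniformly distributed. Put
\[
(A^bu)(x):=e^{g\cdot a(b_x)}\,u(x+a(b_x))\ \mbox{ if $b$ is valid at $x$},\qquad
(A^bu)(x):=0\ \mbox{ otherwise}.
\]
For $g=0$ the entries lie in $\{0,1\}$. Pseudo-ergodicity gives \eqref{eq:pe} as
before.

Let $b$ be $n\Z^2$-periodic. A path with more than $n^2$ valid sites repeats a
site modulo $n\Z^2$. It then continues for ever through valid sites, within a
bounded distance of a line. This contradicts (ii), so $A^b$ is nilpotent.

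Next let $b$ be valid everywhere. By (ii), a path never repeats a site, and it
covers a $k\times k$ square for every $k$. Two neighbouring sites of this square
are visited at times that differ by some $m\ge(k^2-1)/(2k)$. So, for arbitrarily
large $m$, the matrix $(A^b)^m$ has an entry at least $e^{-|g|}$.

For any $b$, the arrows at valid sites form a graph with out-degrees at most one
and, by (ii), no directed cycle. It is therefore a forest, and there is
$h:\Z^2\to\Z$ that increases by $1$ along each arrow. Conjugation by
$e^{\ri\theta h}$ shows that $\Sigma$ is invariant under rotations about $0$.

If $\Sigma$ did not contain the closed unit disk, it would thus miss a circle
$|\lambda|=s$ with $0<s<1$. On this circle the resolvents are uniformly bounded.
For periodic $b$ the circle encloses the spectrum, so Cauchy's formula gives
$\|(A^b)^m\|\le Cs^m$. Every finite pattern occurs in a periodic arrangement, so
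this bounds the entries of $(A^b)^m$ for every $b$. That contradicts the lower
bound $e^{-|g|}$ found above.
\end{proofof}

Theorems \ref{thm:HN} and \ref{thm:bd} suggest that the conjecture of \cite{CCL}
is an instance of a statement valid in all dimensions.

\medskip
\noindent{\bf Conjecture.} For every nearest-neighbour operator \eqref{eq:A}
with $0\notin M_e$ for $e\neq0$, one has $\Sigma=\Pi$. In particular, there are
no exceptional fields in Theorem \ref{thm:HN}.

\begin{thebibliography}{99}
\small
\bibitem{BW} M.~A.~Berger and Y.~Wang, Bounded semigroups of matrices,
{\it Linear Algebra Appl.} 166 (1992), 21--27.
\bibitem{CCL} S.~N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner, Eigenvalue
problem meets Sierpinski triangle: computing the spectrum of a non-self-adjoint
random operator, {\it Oper. Matrices} 5 (2011), 633--648.
\bibitem{CCL2} S.~N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner, On the
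spectra and pseudospectra of a class of non-self-adjoint random matrices and
operators, {\it Oper. Matrices} 7 (2013), 739--775.
\bibitem{CCL3} S.~N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner, On spectral
inclusion sets and computing the spectra and pseudospectra of bounded linear
operators, {\it J. Spectr. Theory} 14 (2024), 719--804.
\bibitem{CWD} S.~N.~Chandler-Wilde and E.~B.~Davies, Spectrum of a
Feinberg--Zee random hopping matrix, {\it J. Spectr. Theory} 2 (2012), 147--179.
\bibitem{CWH} S.~N.~Chandler-Wilde and R.~Hagger, On symmetries of the
Feinberg--Zee random hopping matrix, arXiv:1509.00791.
\bibitem{Da} E.~B.~Davies, Spectral theory of pseudo-ergodic operators,
{\it Comm. Math. Phys.} 216 (2001), 687--704.
\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman, Completely analytical
interactions: constructive description, {\it J. Stat. Phys.} 46 (1987),
983--1014.
\bibitem{FZ} J.~Feinberg and A.~Zee, Non-Hermitian localization and
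delocalization, {\it Phys. Rev. E} 59 (1999), 6433--6443.
\bibitem{FPT} M.~Forsberg, M.~Passare and A.~Tsikh, Laurent determinants and
arrangements of hyperplane amoebas, {\it Adv. Math.} 151 (2000), 45--70.
\bibitem{Ga} D.~Gamarnik, Correlation decay and the absence of zeros property of
partition functions, arXiv:2011.04915.
\bibitem{Ha} R.~Hagger, The eigenvalues of tridiagonal sign matrices are dense
in the spectra of periodic tridiagonal sign operators, arXiv:1412.1724.
\bibitem{HN} N.~Hatano and D.~R.~Nelson, Localization transitions in
non-Hermitian quantum mechanics, {\it Phys. Rev. Lett.} 77 (1996), 570--573.
\bibitem{HMT} P.~Hege, M.~Moscolari and S.~Teufel, Computing the spectrum and
pseudospectrum of infinite-volume operators from local patches,
arXiv:2403.19055.
\bibitem{Ka} J.~Kari, Reversibility and surjectivity problems of cellular
automata, {\it J. Comput. System Sci.} 48 (1994), 149--182.
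\bibitem{Ka2} J.~Kari, Theory of cellular automata: a survey,
{\it Theoret. Comput. Sci.} 334 (2005), 3--33.
\bibitem{KP} F.~Kassel and R.~Potrie, Eigenvalue gaps for hyperbolic groups and
semigroups, {\it J. Mod. Dyn.} 18 (2022), 161--208.
\bibitem{Mah} K.~Mahler, On some inequalities for polynomials in several
variables, {\it J. London Math. Soc.} 37 (1962), 341--344.
\bibitem{Mar} C.~Mart\'inez, Spectral estimates for the one-dimensional
non-self-adjoint Anderson model, {\it J. Operator Theory} 56 (2006), 59--88.
\bibitem{Mo} L.~G.~Molinari, Determinants of block tridiagonal matrices,
{\it Linear Algebra Appl.} 429 (2008), 2221--2226.
\bibitem{Re} G.~Regts, Absence of zeros implies strong spatial mixing,
arXiv:2111.04809.
\bibitem{WSW} H.-Y.~Wang, F.~Song and Z.~Wang, Amoeba formulation of non-Bloch
band theory in arbitrary dimensions, {\it Phys. Rev. X} 14 (2024), 021011.
\end{thebibliography}

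\end{document}
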